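\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\PR}{P\u{a}tra\c{s}cu and Roditty}

\title{A Short Proof for Approximate Distance Oracles\\ with Sub-2 Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an undirected unweighted graph with $n$ vertices and maximum degree $\Delta_G$. A $(2,1-k)$-stretch approximate distance oracle (ADO) for $G$ estimates any distance $d$, in constant time, by a value between $d$ and $\max\{d,2d+1-k\}$. Kopelowitz, Korin and Roditty~\cite{KKR} proved that $\Ot(n^{2-k\varepsilon/3})$ space suffices for such an ADO when $\Delta_G=O(n^{1/k-\varepsilon})$.

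We give a short, self-contained proof of their theorem. We use the two-sample construction of \PR~\cite{PR} with one addition: every vertex within distance $k$ of the first sample becomes a landmark. The analysis consists of a geometric series and a walk along a shortest path.

The same proof gives a stronger statement. Every graph has a $(2,1-k)$-stretch ADO that uses $O(n^{4/3}M_k^{1/3})$ space, where $M_k$ is the number of pairs of vertices at distance at most $k$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected unweighted graph with $n$ vertices and $m$ edges, and let $d(u,v)$ be the distance between $u$ and $v$. A table of all distances answers queries at once, but it has $n^2$ entries. A long line of research asks how much accuracy must be lost when the table is replaced by something smaller.

\paragraph{Approximate Distance Oracles.}
An \emph{approximate distance oracle} (ADO) with \emph{$(\alpha,\beta)$-stretch} answers a query $u,v\in V$ in constant time with a value $\hat d(u,v)$ such that
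\[
d(u,v)\le \hat d(u,v)\le \max\{d(u,v),\ \alpha\, d(u,v)+\beta\}.
\]
As in~\cite{KKR}, $\beta$ may be negative. \emph{Stretch $\alpha$} means $(\alpha,0)$-stretch.

\paragraph{ADOs for general graphs.}
Thorup and Zwick~\cite{TZ05} introduced ADOs. They obtained stretch $3$ in $O(n^{3/2})$ space, and showed that any smaller stretch needs $\Omega(n^2)$ bits. \PR~\cite{PR} obtained $(2,1)$-stretch in $O(n^{5/3})$ space.

\paragraph{ADOs for sparse graphs.}
\PR~\cite{PR} also obtained stretch $2$ in $O(n^{4/3}m^{1/3})$ space. Under a hypothesis on set intersection, they showed that going below stretch $2$ takes nearly quadratic space, even when $m=\Ot(n)$.\footnote{The notation $\Ot$ hides factors polylogarithmic in $n$.} Their hard instances have vertices of high degree, and Kopelowitz, Korin and Roditty~\cite{KKR} discovered that a bound on the maximum degree $\Delta_G$ removes the obstacle.

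\subsection{Main results: A short route below stretch 2}

We give a new proof of the main theorem of~\cite{KKR}.

\begin{theorem}[\cite{KKR}]\label{thm:degree}
Let $c>0$ be a constant, let $k\ge1$ be an integer, and let $0<\varepsilon\le 1/k$. Every graph $G$ with $\Delta_G\le c\,n^{1/k-\varepsilon}$ has a $(2,1-k)$-stretch ADO that uses $\Ot(c^k n^{2-k\varepsilon/3})$ space.
\end{theorem}

Our proof needs the degree only to bound the number of nearby pairs,
\[
M_k=\bigl|\{(u,v)\in V\times V \mid d(u,v)\le k\}\bigr|.
\]
We therefore prove the following more general theorem.

\begin{theorem}\label{thm:pairs}
For every graph $G$ and integer $k\ge0$, there is a $(2,1-k)$-stretch ADO for $G$ that uses $O(n^{4/3}M_k^{1/3})$ space and has $O(1)$ worst-case query time. The hidden constants are absolute.
\end{theorem}

Theorem~\ref{thm:pairs} implies Theorem~\ref{thm:degree} without its logarithmic factors. Since $M_0=n$ and $M_1=n+2m$, it also contains both upper bounds of~\cite{PR} for unweighted graphs. Since $M_2\le n+\sum_v\deg(v)^2$, it gives sub-2 stretch in subquadratic space whenever $\sum_v\deg(v)^2\le n^{2-\Omega(1)}$, even if some degrees are far above $\sqrt n$.

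The paper~\cite{KKR} also proves conditional lower bounds, which show that the degree threshold $n^{1/k}$ is the right one. We do not revisit them.

\subsection{Organization}
Section~\ref{sec:overview} compares our proof with earlier ones, and Section~\ref{sec:related} lists further work. Section~\ref{sec:prelim} fixes notation. The whole proof is in Sections~\ref{sec:lemmas} and~\ref{sec:upper}, and Section~\ref{sec:conclusion} concludes.

\subsection{Overview of Results and Techniques}\label{sec:overview}

The ADOs of~\cite{PR,AG,KKR} share a query rule, which we keep. They store all distances from a set $A$ of \emph{landmarks}, and they estimate $d(u,v)$ by a detour through the landmark nearest to $u$ or to $v$. The detour adds at most $2\min\{d(u,A),d(v,A)\}$, so it gives $(2,1-k)$-stretch unless
\begin{equation}\label{eq:close}
d(u,v)<d(u,A)+d(v,A)+k-1 .
\end{equation}
The remaining pairs must be stored explicitly. The task is to find a small set $A$ that leaves few of them.

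\paragraph{The previous proof.}
The proof in~\cite{KKR}, which is the only one we know of, extends the ADO of Agarwal and Godfrey~\cite{AG}. It takes $A$ from a theorem of Thorup and Zwick~\cite{TZ01}, which uses repeated rounds of sampling to make all bunches and all clusters (inverse bunches) small. It then replaces one bunch by a larger, truncated breadth-first search. To show that this search reaches $k$ levels further, it defines truncated versions of eccentricity and radius, and proves a monotonicity lemma and a growth inequality for them. One could simplify that step by using the $k$-neighborhood of the bunch, but the theorem of~\cite{TZ01} would still be needed.

\paragraph{Intuition for the new proof.}
Instead of extending a search by $k$ levels, we bring the landmarks $k$ levels closer. We sample a set $R$ and make every vertex within distance $k$ of $R$ a landmark. The ordinary bunch $B(v)$, which stops just before $R$, then already reaches $k-1$ levels past the landmark nearest to $v$. Consequently, \eqref{eq:close} forces $u$ to be closer to $B(v)$ than to $A$. We make this rare by also adding to $A$ the bunches of a second sample $S$. Neither clusters nor truncated searches appear.

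The use of two samples, with the bunches of one of them added to the landmarks, is due to \PR~\cite{PR}, as is the resulting count of stored pairs. For $k=0$ our ADO is essentially theirs. Lemma~\ref{lem:sample} is the standard argument for the size of a bunch~\cite{TZ05}. What we add is the neighborhood of $R$, together with Lemma~\ref{lem:walk}, which turns it into an additive gain of $k$.

\subsection{Additional related work}\label{sec:related}
The results of~\cite{PR} were extended to larger stretch by Abraham and Gavoille~\cite{AbG} and by P\u{a}tra\c{s}cu, Roditty and Thorup~\cite{PRT}. Knudsen~\cite{Knu} built a $(2,1)$-stretch ADO of size $O(n^{5/3})$ in $O(n^2)$ expected time. For sub-2 stretch with non-constant query time, see Kadria and Roditty~\cite{KR25} and the references there. The same authors~\cite{KR26} recently showed, under a girth conjecture, that pivot-based one-hop ADOs of stretch $2$ need $\tilde\Omega(n^{5/3})$ space on graphs of constant degree. Our ADO is of this type, and it uses $O(n^{5/3})$ space when $\Delta_G$ and $k$ are constant.

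\section{Preliminaries}\label{sec:prelim}

For $X\subseteq V$, let $d(v,X)=\min_{x\in X}d(v,x)$. Vertices in different components are at distance $\infty$, and the minimum of an empty set is $\infty$. The \emph{bunch}~\cite{TZ05} of $v$ with respect to $R\subseteq V$ is
\[
B_R(v)=\{w\in V\mid d(v,w)<d(v,R)\}.
\]
A \emph{sample of rate $q$}, for $0<q\le1$, is a subset of $V$ that contains each vertex independently with probability $q$.

Space is counted in words of $\Theta(\log n)$ bits. The only outside result that we use is the static dictionary of Fredman, Koml\'os and Szemer\'edi~\cite{FKS}. It stores $N$ keys with their values, each of $O(1)$ words, in $O(N+1)$ words, and it supports lookups in $O(1)$ worst-case time.

\section{Useful Lemmas}\label{sec:lemmas}

The first lemma will be applied once to each of the two samples.

\begin{lemma}\label{lem:sample}
Let $f:V\to[0,\infty]$ be fixed, and let $S$ be a sample of rate $q$. The expected number of vertices $v$ with $f(v)<\min_{w\in S}f(w)$ is at most $1/q$.
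\end{lemma}

\begin{proof}
List the vertices in nondecreasing order of $f$. The $i$th vertex is counted only if none of the first $i$ vertices is in $S$. Thus, the expectation is at most $\sum_{i\ge1}(1-q)^i\le 1/q$.
\end{proof}

The second lemma shows what is gained by surrounding $R$ with landmarks.

\begin{lemma}\label{lem:walk}
Let $k\ge0$ be an integer, let $R\subseteq V$, and let $A\supseteq\{w\mid d(w,R)\le k\}$. If $u,v\notin A$ satisfy~\eqref{eq:close}, then $d(u,B_R(v))<d(u,A)$.
\end{lemma}

\begin{proof}
Since $v\notin A$, we have $d(v,R)>k$. A shortest path from $v$ to $R$, if there is one, is already in $A$ when $k$ of its edges remain. Hence $d(v,A)+k\le d(v,R)$.

By~\eqref{eq:close}, $d(u,v)$ is finite. Walk from $u$ along a shortest path to $v$ for $d(u,A)-1\ge0$ edges, stopping early if $v$ is reached. Let $x$ be the last vertex of the walk, so that $d(u,x)<d(u,A)$. Either $x=v$, or by~\eqref{eq:close},
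\[
d(v,x)=d(u,v)-d(u,A)+1<d(v,A)+k\le d(v,R).
\]
In both cases $x\in B_R(v)$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

\subsection{The Construction Algorithm}

Let $s=(nM_k)^{1/3}$. Since $M_k\ge n$, we have $1\le s\le M_k$. Let $R$ be a sample of rate $s/M_k$, and let $S$ be an independent sample of rate $1/s$. The set of landmarks is
\[
A=\{w\mid d(w,R)\le k\}\ \cup\ \bigcup_{v\in S}B_R(v).
\]
Let $P$ be the set of ordered pairs $(u,v)$ with $u,v\notin A$ that satisfy~\eqref{eq:close}.

The ADO stores the distances of the pairs in $A\times V$ in an array, and the distances of the pairs in $P$ in a dictionary. For each $v\in V$ it also stores $d(v,A)$ and, if this is finite, a landmark $p(v)$ nearest to $v$.

Given a query $u,v$, the ADO returns the stored distance if $(u,v)\in P$. Otherwise, it orders the two vertices so that $d(u,A)\le d(v,A)$ and returns
\[
\hat d(u,v)=d(u,A)+d(p(u),v),
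\]
or $\infty$ if $d(u,A)=\infty$. This takes constant time.

\begin{claim}\label{clm:space}
$\Ex\bigl[\,n|A|+|P|\,\bigr]\le 3ns$.
\end{claim}

\begin{proof}
The balls of radius $k$ around all vertices have total size $M_k$, so those around the vertices of $R$ have expected total size $s$. By Lemma~\ref{lem:sample}, applied to $R$ with $f(w)=d(v,w)$, we have $\Ex|B_R(v)|\le M_k/s$ for every $v$. Since $S$ is independent of $R$,
\[
\Ex|A|\le s+n\cdot\frac1s\cdot\frac{M_k}{s}=2s .
\]

Next, fix $R$ and a vertex $u$, and let $f(v)=d(u,B_R(v))$. This function does not depend on $S$. If $(u,v)\in P$, then
\[
f(v)<d(u,A)\le\min_{w\in S}f(w).
\]
The first inequality is Lemma~\ref{lem:walk}, and the second holds because $B_R(w)\subseteq A$ for all $w\in S$. By Lemma~\ref{lem:sample}, the expected number of such $v$ is at most $s$. Summing over $u$ and averaging over $R$ gives $\Ex|P|\le ns$.
\end{proof}

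\begin{claim}\label{clm:stretch}
For every outcome of $R$ and $S$, the ADO has $(2,1-k)$-stretch.
\end{claim}

\begin{proof}
By the triangle inequality, $\hat d(u,v)\ge d(u,v)$. The answer is exact if $(u,v)\in P$, if $d(u,v)=\infty$, or if $u\in A$. In the remaining case $1\le d(u,A)\le d(v,A)$ and $(u,v)\notin P$, so~\eqref{eq:close} fails. Therefore $2d(u,A)\le d(u,v)+1-k$, and
\[
\hat d(u,v)\le 2d(u,A)+d(u,v)\le 2d(u,v)+1-k. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
By Claim~\ref{clm:space}, some outcome of $R$ and $S$ has $n|A|+|P|\le3ns$. For this outcome the ADO uses $O(ns)=O(n^{4/3}M_k^{1/3})$ space, and Claim~\ref{clm:stretch} gives its stretch.
\end{proof}

\subsection{Proof of Main Upper Bound Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
A graph without edges needs no data structure, so assume that $\Delta_G\ge1$. A ball of radius $k$ has at most $2\Delta_G^k$ vertices: it has at most $2$ if $\Delta_G=1$, and at most $\sum_{i=0}^k\Delta_G^i\le2\Delta_G^k$ otherwise. Thus $M_k\le2c^kn^{2-k\varepsilon}$, and the ADO of Theorem~\ref{thm:pairs} uses
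\[
O\bigl(c^{k/3}\,n^{2-k\varepsilon/3}\bigr)=O\bigl(c^{k}\,n^{2-k\varepsilon/3}\bigr)
\]
space.\footnote{The last step loses at most a factor of $2$ whenever $2c^k\ge1$, and in particular for all $c\ge1$, however large $k$ is. The proof in~\cite{KKR} works in this same range, since it invokes its ADO with the parameter $2c^k$, which must be at least $1$. Outside this range the factor depends only on $c$ and $k$, which are then regarded as constants.}
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Adding the $k$-neighborhood of one sample to the landmarks of~\cite{PR} lowers the additive term of the stretch by $k$. This gives a short proof of the main theorem of~\cite{KKR}. It also shows that the maximum degree is not essential: $(2,1-k)$-stretch is possible in $n^{2-\Omega(1)}$ space whenever only $n^{2-\Omega(1)}$ pairs of vertices are within distance $k$.

\end{document}
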